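# A short proof that non-Hilbertian Orlicz sequence spaces are ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt and Kurka proved that every Orlicz sequence space $h_M$ is Hilbertian or ergodic. We give a short proof based on the formula for a geometric sum and the parallelogram law. In the near Hilbert case we write down the reduction of $\mathbb E_0$ explicitly, so Anisca's theorem is no longer needed.

## 1. Introduction

Scalars are real or complex. An *Orlicz function* is a convex function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$ and $\lim_{t\to\infty}M(t)=\infty$. For a finitely supported sequence $x$, put
$$\rho(x)=\sum_n M(|x(n)|),\qquad \|x\|=\inf\{r>0:\rho(x/r)\le1\}.$$
The completion under this norm is $h_M$. If $M$ vanishes at some $t>0$, then $h_M\simeq c_0$. Otherwise $M$ has indices $1\le\alpha_M\le\beta_M\le\infty$, defined by
$$\alpha_M=\sup\Big\{p:\sup_{0<s,t\le1}\frac{M(st)}{s^pM(t)}<\infty\Big\},\qquad 
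\beta_M=\inf\Big\{q:\inf_{0<s,t\le1}\frac{M(st)}{s^qM(t)}>0\Big\}.$$

Let $d(X)$ be the Banach–Mazur distance from $X$ to a Hilbert space. The space $X$ is *Hilbertian* if $d(X)<\infty$. It is *$1^+$-asymptotically Hilbertian* if, for every $n$ and $K>1$, it has a closed finite-codimensional subspace all of whose $n$-dimensional subspaces $E$ satisfy $d(E)\le K$.

A separable Banach space $X$ is *ergodic* (Ferenczi–Rosendal [6]) if $\mathbb E_0$ Borel reduces to isomorphism between its subspaces. This means that there is a Borel map $A\mapsto Y_A$, from the subsets of $\mathbb N$ to the closed subspaces of $X$ with the Effros Borel structure, such that $Y_A\simeq Y_B$ if and only if $A\triangle B$ is finite.

We prove the following results of de Rancourt and Kurka [10, Theorems 1.4 and 2.4].

**Theorem A.** *For every Orlicz function $M$, the space $h_M$ is Hilbertian or ergodic.*

**Theorem B.** *If $\alpha_M=\beta_M=2$ and $h_M$ is not Hilbertian, then $h_M$ has a non-Hilbertian, $1^+$-asymptotically Hilbertian subspace.*

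### Quoted results

We use two earlier results, both of which are also used in [10].

**(LT)** If $p\in[\alpha_M,\beta_M]$, then $h_M$ contains an isomorphic copy of $\ell_p$, or of $c_0$ when $p=\infty$ (Lindenstrauss–Tzafriri [9, Theorem 4.a.9]).

**(FGC)** The spaces $c_0$ and $\ell_p$, for $1\le p<\infty$ and $p\ne2$, are ergodic (Ferenczi–Galego [5] for $c_0$ and $p<2$, Cuellar Carrera [2] for $p>2$).

They reduce Theorem A to the near Hilbert case $\alpha_M=\beta_M=2$, which is the case that was open before [10].

### The previous proof, and what is new

The only earlier proof I know is that of [10]. It constructs vectors along which $\rho$ is almost quadratic. It then shows that disjoint copies of them span a subspace as in Theorem B. Finally it invokes Anisca's theorem [1] that separable, non-Hilbertian, asymptotically Hilbertian spaces are ergodic. We keep the idea of taking disjoint copies of such vectors, and replace the argument at each of the three steps.

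1. **An exact identity produces the vectors.** Lemmas 4.1 and 4.2 of [10] truncate a two-sided exponential kernel and estimate the boundary errors. We multiply two geometric sums. They telescope, and there are no boundary errors to estimate (Lemma 1).
2. **Only pairs of vectors are examined.** Lemma 3.2, Claim 3.2.1 and Lemma 3.3 of [10] use Auerbach bases to build Euclidean norms on subspaces of Musielak–Orlicz spaces. We sum the scalar parallelogram identity (Lemma 2).
3. **Anisca's theorem is eliminated.** A short direct argument gives the reduction (Section 5). It uses no Baire category or other ergodicity criterion.

The telescoping device is the familiar one that turns a bound on a power of an operator into a bound on the operator in an equivalent norm. A version of it produces catalysts in quantum information theory [4]. The point here is that two applications commute, so upper and lower bounds can be obtained together. Henson and Raynaud [7] used approximate parallelogram laws to show that certain Nakano sums are asymptotically Hilbertian. Domination by a sum of absolute values, used in Lemma 2, also appears in [10]. Coding sets by increasingly non-Euclidean finite-dimensional blocks is in the spirit of [1].

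## 2. Almost quadratic vectors

The function $\rho$ is invariant under permutations of coordinates and additive on disjointly supported vectors. For finitely supported $x$, continuity of $M$ gives $\rho(x)\le1$ when $\|x\|\le1$, and $\rho(x)=1$ when $\|x\|=1$.

Call a finitely supported vector $u\ne0$ *$\varepsilon$-quadratic* if
$$\big|\rho(sv)-|s|^2\rho(v)\big|\le\varepsilon\rho(v)\tag{1}$$
for every scalar $s$ with $|s|\le1$ and every multiple $v$ of $u$ with $\|v\|\le1$.

**Lemma 1.** *If $\alpha_M=\beta_M=2$, then $\varepsilon$-quadratic vectors exist for every $\varepsilon>0$.*

*Proof.* Choose $\tau<1$ close to $1$, and then $p<2<q$ close to $2$, so that $a=\tau^{-p}$ and $b=\tau^{-q}$ are rational and both $(\tau s)^q$ and $(s/\tau)^p$ are within $\varepsilon$ of $s^2$ for all $s\in[0,1]$.

Since $p<\alpha_M$ and $\beta_M<q$, every sufficiently small $s>0$ satisfies
$$s^qM(t)\le M(st)\le s^pM(t)\qquad(0\le t\le1).$$
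Let $S$ act on functions on $[0,1]$ by $(Sf)(t)=f(\tau t)$. Taking $s=\tau^n$ with $n$ large gives
$$(aS)^nM\le M\le(bS)^nM.$$
Put
$$P=\sum_{i=0}^{n-1}(aS)^i,\qquad Q=\sum_{j=0}^{n-1}(bS)^j,\qquad N=PQM.$$
The operators $P$ and $Q$ commute and preserve pointwise inequalities. Hence
$$(I-aS)N=Q\big(M-(aS)^nM\big)\ge0,\qquad (I-bS)N=P\big(M-(bS)^nM\big)\le0.$$
In other words, $\tau^qN(t)\le N(\tau t)\le\tau^pN(t)$ on $[0,1]$. The function $N$ is nondecreasing, so iterating and placing $s$ between consecutive powers of $\tau$ gives
$$(\tau s)^qN(t)\le N(st)\le(s/\tau)^pN(t)\qquad(0\le s,t\le1).\tag{2}$$

Now $N(t)=\sum_{i,j}a^ib^jM(\tau^{i+j}t)$. Choose an integer $m>1/M(1)$ that clears the denominators of these coefficients. Let $u$ have, for each pair $(i,j)$, a block of $ma^ib^j$ coordinates equal to $\tau^{i+j}$. Then $\rho(tu)=mN(|t|)$ for $|t|\le1$. Since $\rho(u)>1$, the condition $\|tu\|\le1$ forces $|t|\le1$. Thus (2) gives (1). ∎

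## 3. The parallelogram law

For a normed space $X$, let
$$\Delta(X)=\sup_{\|x\|+\|y\|\le1}\Big|\,\|x+y\|^2+\|x-y\|^2-2\|x\|^2-2\|y\|^2\Big|.$$
The Jordan–von Neumann theorem [8] says that $\Delta(X)=0$ only for inner product spaces. In each finite dimension, $\Delta$ and $d$ are continuous on the Banach–Mazur compactum. So for $K>1$, $\Delta$ is bounded away from zero on the compact set $\{d\ge K\}$. This gives the following standard fact.

**(JN)** For every $n$ and $K>1$ there is $\delta>0$ such that $\dim E\le n$ and $\Delta(E)\le\delta$ imply $d(E)\le K$.

**Lemma 2.** *If $Z$ is the closed span of disjointly supported $\varepsilon$-quadratic vectors $u_1,u_2,\dots$, then $\Delta(Z)\le12\varepsilon$.*

*Proof.* By density it suffices to consider finite linear combinations of the $u_i$. Let $w=\sum v_i$, where $v_i$ is a multiple of $u_i$ and $\|w\|\le1$. Then $\|v_i\|\le1$ and $\sum\rho(v_i)=\rho(w)\le1$. Summing (1) gives
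$$\Big|\rho\Big(\sum s_iv_i\Big)-\sum|s_i|^2\rho(v_i)\Big|\le\varepsilon\qquad(|s_i|\le1).\tag{3}$$
In particular, taking $w=z/\|z\|$ and all $s_i=\|z\|$ gives
$$\big|\rho(z)-\|z\|^2\big|\le\varepsilon\qquad(\|z\|\le1).\tag{4}$$

Let $x=\sum x_iu_i$ and $y=\sum y_iu_i$ satisfy $\|x\|+\|y\|\le1$, and take $v_i=(|x_i|+|y_i|)u_i$. Then $\|\sum v_i\|\le1$, and we can write $x=\sum s_iv_i$ and $y=\sum t_iv_i$ with $|s_i|+|t_i|\le1$. By (3) and (4), the numbers $\|x\|^2$, $\|y\|^2$ and $\|x\pm y\|^2$ are within $2\varepsilon$ of
$$\sum|s_i|^2\rho(v_i),\qquad\sum|t_i|^2\rho(v_i),\qquad\sum|s_i\pm t_i|^2\rho(v_i),$$
respectively. These sums satisfy the parallelogram identity exactly. The total error is therefore at most $(1+1+2+2)\cdot2\varepsilon$. ∎

## 4. Proof of Theorem B

Split the even integers into disjoint infinite sets $I_1,I_2,\dots$. The odd integers are reserved for Section 5.

Fix $k$. By Lemma 1 there is a $(1/k)$-quadratic vector $u$. Place disjointly supported copies $u_1,u_2,\dots$ of $u$ in $I_k$. For finitely supported $c=(c_i)$, the symmetry and monotonicity of the norm and the triangle inequality give
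$$\|u\|_{\ell_\infty}\|c\|\le\Big\|\sum c_iu_i\Big\|\le\|u\|_{\ell_1}\|c\|.$$
So $(u_i)$ is equivalent to the unit vector basis of $h_M$.

The numbers $d(\operatorname{span}\{u_1,\dots,u_n\})$ are unbounded. Otherwise, averaging over signs would make the $1$-symmetric sequence $(u_i)$ equivalent to the basis of $\ell_2$, and $h_M$ would be Hilbertian. Let $F_k$ be one of these spans with $d(F_k)\ge k$.

With Lemma 2, we now have disjointly supported finite-dimensional spaces $F_k$ such that
$$d(F_k)\ge k,\qquad \Delta\Big(\overline{\textstyle\sum_{j\ge k}F_j}\Big)\le\frac{12}{k}.\tag{5}$$
The space $\overline{\sum_kF_k}$ is non-Hilbertian by the first inequality. It is $1^+$-asymptotically Hilbertian by the second inequality and (JN). ∎

## 5. Proof of Theorem A

Suppose $h_M$ is not Hilbertian. If it contains a copy of $c_0$ or of some $\ell_p$ with $p\ne2$, it is ergodic by (FGC). By (LT), we may therefore assume that $\alpha_M=\beta_M=2$.

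Take the spaces $F_k$ of Section 4. The odd coordinates span a copy of $h_M$, so by (LT) they support a subspace $H\simeq\ell_2$. Pass to a subsequence of $(F_k)$ and relabel it so that, with
$$H_k=H+F_1+\dots+F_{k-1},\qquad Z_k=\overline{\textstyle\sum_{j>k}F_j},$$
the following hold for every $k$:

- (i) $d(F_k)\ge k\,d(H_k)$;
- (ii) $d(E)\le2$ for every subspace $E\subseteq Z_k$ with $\dim E\le\dim F_k$.

This is possible because $d(H_k)<\infty$ and, by (5) and (JN), both conditions only require each term to be chosen far enough beyond its predecessors.

For $A\subseteq\mathbb N$, define
$$Y_A=\overline{H+\textstyle\sum_{k\in A}F_k}.$$
We check that this is the required reduction.

**The map is Borel.** As in [3], $Y_A$ meets an open set $U$ if and only if $Y_{A'}$ meets $U$ for some finite $A'\subseteq A$. Hence $\{A:Y_A\cap U\neq\emptyset\}$ is open.

**If $A\setminus B$ is finite, then $Y_A\simeq Y_{A\cap B}$.** Indeed, $H\simeq\ell_2$ absorbs the finite-dimensional summand $\sum_{k\in A\setminus B}F_k$.

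**If $Y_A$ embeds into $Y_B$, then $A\setminus B$ is finite.** Let $T$ be an isomorphic embedding, let $D=\|T\|\|T^{-1}\|$, and let $k\in A\setminus B$. Then $F_k\subseteq Y_A$ and $Y_B\subseteq H_k\oplus Z_k$. So $T(F_k)\subseteq H_k\oplus E$, where $E$ is the projection of $T(F_k)$ into $Z_k$. By (ii), $d(E)\le2$.

For disjointly supported $x$ and $y$, the norm $\|x+y\|$ is within a factor $\sqrt2$ of $(\|x\|^2+\|y\|^2)^{1/2}$. Therefore
$$d(H_k\oplus E)\le2\max\{d(H_k),d(E)\}\le4\,d(H_k).$$
Together with (i), this gives
$$k\,d(H_k)\le d(F_k)\le D\,d(H_k\oplus E)\le4D\,d(H_k).$$
Thus $k\le4D$, and $A\setminus B$ is finite.

Applying the last two statements to both $(A,B)$ and $(B,A)$ shows that $Y_A\simeq Y_B$ if and only if $A\triangle B$ is finite. Hence $h_M$ is ergodic. ∎
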